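\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\GL}{\mathrm{GL}}

\title{Raising the Euler characteristic by maps between aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every map $f\colon M\to N$ between closed oriented aspherical surfaces satisfies Kneser's inequality $|\chi(M)|\geq|\deg(f)|\,|\chi(N)|$. Whether this holds for aspherical manifolds of all dimensions has been an open problem. We answer it in the negative:
\begin{itemize}
\item[(i)] There is a degree one map $M\to N$ between closed smooth aspherical $4$-manifolds with word hyperbolic fundamental groups such that $0<\chi(M)<\chi(N)$.
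\item[(ii)] For all $d\geq1$ and $e\geq d-1$, there are manifolds of this kind for which $\chi(M)=d\chi(N)-2e$ and the set of degrees of maps $M\to N$ is $\{-d,\dots,d\}$.
\item[(iii)] The inequality fails in every even dimension $n\geq4$ and in every non-zero degree, by a factor which is exponential in $n$.
\end{itemize}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Unless we say otherwise, manifolds are closed, connected and oriented. A manifold is \emph{aspherical} if its universal cover is contractible. For manifolds $M$ and $N$ of equal dimension, we write
\[
D(M,N)=\{\deg(f)\ |\ f\colon M\to N \text{ continuous}\}\subseteq\Z.
\]
One of the earliest restrictions on this set is due to Kneser~\cite{Kn}: a map $f\colon M\to N$ between aspherical surfaces satisfies
\begin{equation}\label{eq.kneser}
|\chi(M)|\geq|\deg(f)|\cdot|\chi(N)|.
\end{equation}

The simplicial volume $\|\cdot\|$ satisfies the analogue of \eqref{eq.kneser} for all manifolds~\cite{Gr1}, and on aspherical surfaces it equals $2|\chi|$. The two invariants are expected to stay close to each other on aspherical manifolds of higher dimension. In particular, Gromov asked whether $\|N\|=0$ forces $\chi(N)=0$ for aspherical $N$; see~\cite[p.~232]{Gr3} and the account in~\cite{LMR}. This leads to the following question, which is listed as open in Neofytidis' survey of July 2026~\cite[Section 2]{Ne}.

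\begin{prob}\label{problem}
Does \eqref{eq.kneser} hold for every map $f\colon M\to N$ between aspherical manifolds of the same dimension?
\end{prob}

\begin{rem}\label{r:gromov}
An affirmative answer would also answer Gromov's question. Indeed, Gaifullin~\cite{Gai} realises multiples of any homology class by finite coverings of one aspherical manifold in each dimension, with the number of sheets controlled by the $\ell^1$-semi-norm. Applying \eqref{eq.kneser} to these maps would bound $|\chi(N)|$ by a dimensional constant times $\|N\|$.
\end{rem}

The next example collects the familiar cases, and shows why the domain has to be aspherical.

\begin{exam}\label{known}
Let $f\colon M\to N$ be a map between $n$-manifolds.
\begin{itemize}
\item[(i)] If $n$ is odd, or if $f$ is a covering, then \eqref{eq.kneser} is an equality.
\item[(ii)] If $M$ and $N$ are modelled on the same symmetric space of non-compact type, then \eqref{eq.kneser} holds. Here $|\chi|$ is a fixed multiple of the simplicial volume, by the proportionality principles and the positivity of the latter~\cite{Gr1,LS}.
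\item[(iii)] If $N$ is an aspherical $4$-manifold with $\chi(N)>0$, then the degree two map $N\#N\to N$ violates \eqref{eq.kneser}, since $\chi(N\#N)=2\chi(N)-2$. However, $N\#N$ is not aspherical.
\end{itemize}
\end{exam}

Our first result settles Problem~\ref{problem} in the lowest dimension where it was open.

\begin{thm}\label{main1}
There exist smooth aspherical $4$-manifolds $M$ and $N$, both with word hyperbolic fundamental group, and a map $M\to N$ of degree one, such that
\[
0<\chi(M)<\chi(N).
\]
\end{thm}

For aspherical surfaces with $\chi(N)\neq0$, the set $D(M,N)$ consists of all integers allowed by \eqref{eq.kneser}. In dimension four we can also compute the whole degree set, and we can prescribe the amount by which \eqref{eq.kneser} fails.

\begin{thm}\label{main2}
For all integers $d\geq1$ and $e\geq d-1$, there exist smooth aspherical $4$-manifolds $M$ and $N$ with word hyperbolic fundamental groups such that
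\[
D(M,N)=\{-d,\dots,d\}\quad\text{and}\quad 0<\chi(M)=d\chi(N)-2e.
\]
\end{thm}

Both statements will be read off from Theorem~\ref{general}, in which one target $N$ serves for all degrees. One may next try to rescue \eqref{eq.kneser} by restricting the dimension or the degree, or by inserting a universal constant. None of this works:

\begin{thm}\label{main3}
There is a constant $0<\lambda<1$ with the following property. For every even $n\geq4$ and every $d\neq0$, there is a map $M\to N$ of degree $d$ between smooth aspherical $n$-manifolds such that
\[
0<|\chi(M)|=\lambda^{\lfloor n/4\rfloor}\cdot|d|\cdot|\chi(N)|.
\]
\end{thm}

Thus Problem~\ref{problem} has an affirmative answer exactly when the dimension is odd or at most two. In particular, in no even degree $n\geq4$ is there a functorial semi-norm on homology that takes the value $|\chi|$ on the fundamental classes of all aspherical $n$-manifolds. In odd dimensions $n\geq7$ we obtain the corresponding failure for the $L^2$-torsion (Corollary~\ref{torsion}).

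\medskip

\noindent{\bf Ideas of the proofs:}
(i) Our computation of degree sets follows the method by which Neofytidis, Wang and Wang~\cite{NWW} realise sets of integers as degree sets. They join aspherical blocks by connected sums. The connecting spheres are null-homotopic in the target, and therefore the degree sets of the blocks add up~\cite[Lemma 3.5]{NWW}. Their argument uses very little about the sphere. We run it with a hyperbolic homology $3$-sphere $Y$ that bounds a contractible $4$-manifold $C$. The degree sets still add, and each neck still lowers the Euler characteristic by two, as in Example~\ref{known}(iii).

(ii) Unlike a sphere, $Y$ can be $\pi_1$-injective on both sides of the neck, and then the sum stays aspherical. So we need an aspherical $N$ containing copies of $C$ whose complement is aspherical with $\pi_1$-injective boundary. We find it among the manifolds that Davis~\cite{Da1} constructed from reflection groups with contractible chambers. The triangulations of Przytycki and \'Swi\c{a}tkowski~\cite{PS} make the groups hyperbolic.

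(iii) Higher dimensions are reached by taking products.

\medskip

The manifold $N$ and the asphericity argument of Lemma~\ref{l:davis} are due to Davis. Deleting cone points from a non-positively curved complex is the idea behind relative hyperbolisation~\cite{DJW,Be}. Different chambers with the same boundary were compared in~\cite{DHHRS} to produce exotic aspherical $4$-manifolds. What is new here is the use of these tools to answer Problem~\ref{problem}, and to carry the connected sum calculus of~\cite{NWW} into the class of aspherical manifolds.

\begin{rem}
All our domains have non-zero Euler characteristic. We do not decide whether \eqref{eq.kneser} holds up to a positive constant depending on the dimension, nor whether an aspherical manifold with $\chi=0$ can map with non-zero degree to one with $\chi\neq0$. Gromov's question is not answered by our examples.
\end{rem}

\section{Additivity for sums along homology spheres}\label{s:sums}

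We work in the PL category. This costs nothing, because every PL $4$-manifold can be smoothed.

Fix a compact oriented contractible $4$-manifold $C$ with boundary $Y$. By duality, $Y$ is an integral homology $3$-sphere. A \emph{plug} in a $4$-manifold $N$ is a PL embedding $j\colon C\to N$, which we identify with its image. The plug is \emph{positive} if $j$ preserves orientation, and \emph{negative} otherwise.

Let $N_1,\dots,N_d$ be $4$-manifolds. In their disjoint union, choose $2e$ pairwise disjoint plugs and arrange them in $e$ pairs $(j_+,j_-)$, each consisting of a positive and a negative plug. The two members of a pair may lie in the same $N_i$. Let $N_i^\circ$ be $N_i$ with the interiors of the chosen plugs removed. For each pair, glue $j_+(y)$ to $j_-(y)$ for all $y\in Y$. These identifications reverse the boundary orientations, so the result $M$ is closed and oriented. If $M$ is connected, we call it a \emph{$Y$-sum} of $N_1,\dots,N_d$. The $e$ copies of $Y$ along which we have glued are its \emph{necks}.

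When $C$ is the $4$-disc, $M$ is the connected sum of the $N_i$ and of $e-d+1$ copies of $S^1\times S^3$. The Euler characteristic does not see the difference:

\begin{lem}\label{l:chi}
If $M$ is a $Y$-sum of $N_1,\dots,N_d$ with $e$ necks, then
\[
\chi(M)=\sum_{i=1}^d\chi(N_i)-2e.
\]
\end{lem}

\begin{proof}
We have $\chi(C)=1$ and $\chi(Y)=0$. So removing the interior of a plug lowers the Euler characteristic by one, and gluing two copies of $Y$ leaves it unchanged.
\end{proof}

For sets of integers, let $A_1+\dots+A_d=\{a_1+\dots+a_d\ |\ a_i\in A_i\}$. The following is the analogue of~\cite[Lemma 3.5]{NWW} for $Y$-sums.

\begin{prop}\label{p:additive}
Let $M$ be a $Y$-sum of $N_1,\dots,N_d$ and let $T$ be a $4$-manifold. Then
\begin{equation}\label{eq.additive}
D(N_1,T)+\dots+D(N_d,T)\subseteq D(M,T).
\end{equation}
The two sets are equal if $T$ is aspherical and every homomorphism $\pi_1(Y)\to\pi_1(T)$ is trivial.
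\end{prop}

\begin{proof}
Fix $t_0\in T$. Let $E\subseteq M$ be the union of the necks and $E_i\subseteq N_i$ the union of the chosen plugs in $N_i$. Restriction to the pieces $N_i^\circ$ gives a bijection between maps of pairs $f\colon(M,E)\to(T,t_0)$ and tuples of maps of pairs $f_i\colon(N_i,E_i)\to(T,t_0)$. Under the excision isomorphisms
\[
H_4(M,E)\cong\bigoplus_{i=1}^dH_4(N_i^\circ,\partial N_i^\circ)\cong\bigoplus_{i=1}^dH_4(N_i,E_i),
\]
the image of $[M]$ corresponds to the sum of the images of the $[N_i]$. Since $H_4(T)\cong H_4(T,t_0)$, it follows that
\begin{equation}\label{eq.degrees}
\deg(f)=\deg(f_1)+\dots+\deg(f_d).
\end{equation}

The components of $E_i$ are contractible and $T$ is connected. By the homotopy extension property, any map $N_i\to T$ is therefore homotopic to one that sends $E_i$ to $t_0$. Together with \eqref{eq.degrees}, this proves \eqref{eq.additive}.

Under the additional hypotheses, every map $Y\to T$ is null-homotopic. Hence any map $M\to T$ is homotopic to one that sends $E$ to $t_0$, and \eqref{eq.degrees} gives the opposite inclusion.
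\end{proof}

\section{Non-monotonicity in dimension four}\label{s:four}

The goal of this section is the following statement, which contains Theorems~\ref{main1} and~\ref{main2}.

\begin{thm}\label{general}
There are arbitrarily large even integers $s$ for which there exists a smooth aspherical $4$-manifold $N$, with word hyperbolic fundamental group and $\chi(N)>s$, that has the following property. For all integers $d$ and $e$ with
\[
d\geq1\quad\text{and}\quad d-1\leq e\leq\frac{ds}{2},
\]
there is a smooth aspherical $4$-manifold $M_{d,e}$ with word hyperbolic fundamental group such that
\[
\chi(M_{d,e})=d\chi(N)-2e\quad\text{and}\quad D(M_{d,e},N)=\{-d,\dots,d\}.
\]
\end{thm}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2} from Theorem~\ref{general}]
Given $d$ and $e$, choose $s\geq2e$ and put $M=M_{d,e}$. Then $\chi(M)\geq d(\chi(N)-s)>0$, which proves Theorem~\ref{main2}. Theorem~\ref{main1} is the case $d=e=1$.
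\end{proof}

The manifolds $M_{d,e}$ will be $Y$-sums of $d$ copies of $N$. We first choose $C$ and $Y$, then construct $N$, and finally study its $Y$-sums.

\medskip

A simplicial complex is \emph{flag} if any set of pairwise adjacent vertices spans a simplex. It is \emph{flag-no-square} if, moreover, every edge cycle of length four has a diagonal. We write $f_i$ for the number of $i$-simplices.

\begin{lem}\label{l:YL}
There is a compact contractible $4$-manifold $C$ whose boundary $Y$ is hyperbolic. The manifold $Y$ has flag-no-square triangulations with arbitrarily many vertices, and each of them satisfies
\begin{equation}\label{eq.f}
f_2=2f_3,\qquad f_3=f_1-f_0,\qquad f_1\geq6f_0.
\end{equation}
\end{lem}

\begin{proof}
By a theorem of Myers~\cite{My}, a generator of $\pi_1(S^1\times S^2)$ is represented by a knot with hyperbolic complement. Attach a $2$-handle to $S^1\times D^3$ along this knot. For any framing the result $C$ is contractible, as in Mazur's examples~\cite{Maz}. Different framings give different Dehn fillings of the knot complement, so $\partial C$ is hyperbolic for all but finitely many framings, by Thurston's Dehn filling theorem~\cite{Th}.

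Every simplicial complex of dimension three has a flag-no-square subdivision~\cite{PS}. Applying this to triangulations of $Y$ with many vertices gives the second claim.

The two equalities in \eqref{eq.f} hold because every triangle lies in two tetrahedra and $\chi(Y)=0$. The link of an edge is a cycle, and it is a full subcomplex because the triangulation is flag. Its length can be neither three nor four. So every edge lies in at least five tetrahedra, and $6f_3\geq5f_1$. With $f_3=f_1-f_0$ this gives $f_1\geq6f_0$.
\end{proof}

From now on we fix $C$ and $Y$ as in Lemma~\ref{l:YL}, and a flag-no-square triangulation $L$ of $Y$ with vertex set $V$. Put
\[
s=2^{|V|}.
\]
We recall a construction of Davis; see~\cite{Da1} and~\cite[Section 1.2]{Da2}. Let $P$ be the cubical subcomplex of $[-1,1]^V$ given by
\[
P=\bigcup_{\sigma}\,[-1,1]^\sigma\times\{\pm1\}^{V\setminus\sigma},
\]
where $\sigma\subseteq V$ runs over the simplices of $L$, including the empty one. It has $s$ vertices, and the link of each of them is $L$. The links of the other cubes are links of non-empty simplices of $L$. Hence $P$ is a PL $4$-manifold away from its vertices.

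The group $\{\pm1\}^V$ acts on $P$ by changing the signs of the coordinates, with fundamental domain $K=P\cap[0,1]^V$. For $u\in V$, the \emph{mirror} $K^u$ is the set of points of $K$ whose $u$-th coordinate is zero. The union $B$ of the mirrors is PL homeomorphic to $Y$, and $K$ is the cone over $B$ with apex $(1,\dots,1)$. The translates $K_v=vK$, for $v\in\{\pm1\}^V$, are the \emph{chambers}. Distinct chambers meet only in their bases $vB$.

Write $K$ as the union of a collar $Y\times[0,1]$, with $Y\times\{0\}=B$, and a smaller cone over $Y\times\{1\}$. In each chamber $K_v$, replace the smaller cone by a copy $C_v$ of $C$. The result is a closed connected PL $4$-manifold, which we call $N$. The action of $\{\pm1\}^V$ carries over to $N$.

Two chambers that share a $3$-dimensional face are exchanged by a change of one sign, which fixes that face. So $N$ can be oriented in such a way that $C_v$ is a plug whose sign is the product of the coordinates of $v$. Thus $N$ comes with $s$ disjoint plugs, of which $s/2$ are positive and $s/2$ are negative.

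Finally, let $W$ be the right-angled Coxeter group of $L$. It is generated by involutions $r_u$, $u\in V$, where $r_u$ and $r_{u'}$ commute when $u$ and $u'$ are adjacent. The group $\pi_1(P)$ is the kernel of the natural map $W\to\{\pm1\}^V$. The universal cover of $P$ is the Davis complex, which is the union of chambers $wK$, $w\in W$.

\medskip

The next lemma is Davis' reflection group trick~\cite[Section 11.1]{Da2}. We include the proof, since we need to treat different chambers differently.

\begin{lem}\label{l:davis}
For each $v\in\{\pm1\}^V$, let $Q_v$ be a compact connected aspherical polyhedron that contains $vB$ as a subpolyhedron. Let $P'$ be obtained from $P$ by replacing each $K_v$ with $Q_v$. Then $P'$ is aspherical, and each $Q_v$ is $\pi_1$-injective in $P'$.
\end{lem}

\begin{proof}
Since $K_v$ is contractible, the identity of $vB$ extends to a map $Q_v\to K_v$. These maps combine to a map $P'\to P$. Let $U\to P'$ be the pull-back of the universal covering of $P$. Then $U$ is obtained from the Davis complex by replacing each chamber $wK$ with a copy $Q(w)$ of the corresponding $Q_v$.

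List the elements of $W$ as $w_1=1,w_2,w_3,\dots$ in order of non-decreasing word length $\ell$. For $j>1$, the set
\[
\sigma_j=\{u\in V\ |\ \ell(w_jr_u)<\ell(w_j)\}
\]
is a non-empty simplex of $L$, and $w_jK$ meets the union of the preceding chambers exactly in
\[
B_j=w_j\bigcup_{u\in\sigma_j}K^u;
\]
see~\cite[Sections 4.7 and 8.1]{Da2}. Since $\sigma_j$ is a simplex, every intersection of mirrors $K^u$ with $u\in\sigma_j$ is a non-empty cone. Hence $B_j$ is contractible.

Let $U_j=Q(w_1)\cup\dots\cup Q(w_j)$. Then $U_j$ is obtained by gluing $Q(w_j)$ to $U_{j-1}$ along $B_j$, and so
\[
U_j\simeq U_{j-1}\vee Q(w_j).
\]
A wedge of aspherical complexes is aspherical, and its summands are $\pi_1$-injective. By induction, $U_j$ is aspherical and $Q(w_i)$ is $\pi_1$-injective in $U_j$ for all $i\leq j$. Every compact subset of $U$ lies in some $U_j$, so the same holds for $U$. As $U$ covers $P'$, the lemma follows.
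\end{proof}

\begin{lem}\label{l:N}
The manifold $N$ has the following properties:
\begin{itemize}
\item[(i)] $N$ is aspherical and $\chi(N)=s\bigl(1+\frac{1}{16}(f_1-5f_0)\bigr)>s$.
\item[(ii)] $N$ has a self-map of degree $-1$.
\item[(iii)] Every homomorphism $\pi_1(Y)\to\pi_1(N)$ is trivial.
\end{itemize}
\end{lem}

\begin{proof}
(i) Asphericity follows from Lemma~\ref{l:davis}, as all chambers of $N$ are contractible. Collapsing each plug to a point gives a homotopy equivalence $N\to P$. For $1\leq i\leq4$, the complex $P$ has $2^{-i}sf_{i-1}$ cubes of dimension $i$. Using \eqref{eq.f}, we obtain
\[
\chi(N)=s\Bigl(1-\frac{f_0}{2}+\frac{f_1}{4}-\frac{f_2}{8}+\frac{f_3}{16}\Bigr)=s\Bigl(1+\frac{f_1-5f_0}{16}\Bigr)>s.
\]

(ii) Changing the sign of one coordinate reverses the orientation of $N$.

(iii) The group $\pi_1(N)\cong\pi_1(P)$ is a subgroup of $W$. The Tits representation of $W$ is faithful~\cite[Section 6.12]{Da2}. On the basis $(a_u)_{u\in V}$ of $\Z^V$ it is given by
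\[
r_u(a_{u'})=a_{u'}-2b_{uu'}a_u,
\]
where $b_{uu'}$ equals $1$ if $u=u'$, equals $0$ if $u$ and $u'$ are adjacent, and equals $-1$ otherwise. So $W$ embeds in $G_1$, where $G_k$ denotes the kernel of $\GL_{|V|}(\Z)\to\GL_{|V|}(\Z/2^k)$. Each $G_1/G_k$ is a finite $2$-group. The group $\pi_1(Y)$ is perfect, so its image in $G_1/G_k$ is trivial for all $k$. Since $\bigcap_kG_k$ is trivial, the claim follows.
\end{proof}

In the next two propositions, $M$ is any $Y$-sum of copies of $N$ formed along some of the plugs $C_v$. This includes the case $M=N$, where there is one copy and no neck.

\begin{prop}\label{p:aspherical}
The manifold $M$ is aspherical, and its necks are $\pi_1$-injective.
\end{prop}

\begin{proof}
Consider one of the pieces $N_i^\circ$ of $M$. It is obtained from $P$ by replacing $K_v$ with
\[
Q_v=\begin{cases}
Y\times[0,1],&\text{if the plug $C_v$ has been removed,}\\
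(Y\times[0,1])\cup C_v,&\text{otherwise.}
\end{cases}
\]
The first space is aspherical because $Y$ is hyperbolic, and the second is contractible. By Lemma~\ref{l:davis}, $N_i^\circ$ is aspherical and each of its boundary components $Y\times\{1\}\subseteq Q_v$ is $\pi_1$-injective.

Hence $M$ is a graph of spaces with aspherical vertex spaces $N_i^\circ$, aspherical edge spaces $Y$, and $\pi_1$-injective attaching maps. Such a space is aspherical, and its edge spaces are $\pi_1$-injective~\cite{SW}.
\end{proof}

To prove hyperbolicity we use the following criterion. A graph is \emph{fine} if, for every $k$, each edge lies in only finitely many embedded cycles of length $k$. Suppose that a finitely generated group acts on a connected, fine, Gromov hyperbolic graph, with finite edge stabilisers, finitely generated vertex stabilisers and finitely many orbits of edges. Then the group is hyperbolic relative to the infinite vertex stabilisers. This is Bowditch's definition~\cite{Bo}; see~\cite{Hr} for its equivalence with the other definitions. If these stabilisers are word hyperbolic, then so is the group~\cite[Corollary 2.41]{Os}.

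\begin{prop}\label{p:hyperbolic}
The group $\Gamma=\pi_1(M)$ is word hyperbolic.
\end{prop}

\begin{proof}
Let $F\subseteq M$ be the union of the necks and of the plugs that have not been removed. Collapse each component of $F$ to a point. The quotient $\overline M$ is a finite cube complex, consisting of copies of $P$ in which some pairs of vertices are identified.

In the universal cover of $M$, collapse each component of the preimage of $F$ to a point, and call the result $X$. We have collapsed disjoint connected subcomplexes of a simply connected complex, so $X$ is simply connected. The group $\Gamma$ acts on $X$ with quotient $\overline M$, and $X\to\overline M$ is a covering over the complement of the vertices. A cube of positive dimension with its vertices removed is contractible, so the cubical structure of $\overline M$ lifts to $X$.

There are two kinds of vertices in $X$. A vertex coming from a plug has trivial stabiliser and link $L$. By Proposition~\ref{p:aspherical}, a vertex coming from a neck has stabiliser isomorphic to $\pi_1(Y)$, and its link consists of two disjoint copies of the universal cover $\widetilde L$ of $L$. The edges have trivial stabilisers and fall into finitely many orbits. As $\pi_1(Y)$ is word hyperbolic, it remains to show that the $1$-skeleton $X^{(1)}$ is hyperbolic and fine.

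\medskip

\noindent{\bf Claim 1:} The graph $X^{(1)}$ is Gromov hyperbolic.

\medskip

Since $L$ is flag-no-square, $P$ becomes locally $\CAT(-1)$ when its cubes are taken to be regular hyperbolic cubes of sufficiently small edge length; see~\cite[4.2.C]{Gr2} and~\cite[Appendix I.6]{Da2}. Equivalently, the resulting piecewise spherical metric on $L$ is $\CAT(1)$. The lifted metric on $\widetilde L$ is then also $\CAT(1)$: it is locally $\CAT(1)$, and a closed geodesic of length less than $2\pi$ would project to a closed local geodesic of the same length in $L$.

Give the cubes of $X$ the same hyperbolic shape. Then $X$ is simply connected, has finitely many isometry types of cells, and has $\CAT(1)$ vertex links. So $X$ is $\CAT(-1)$ by~\cite[Theorem II.5.4]{BH}. Its $1$-skeleton is quasi-isometric to it~\cite[Proposition I.7.45]{BH}, which proves Claim 1.

\medskip

\noindent{\bf Claim 2:} The graph $X^{(1)}$ is fine.

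\medskip

The vertex links of $X$ are flag, so $X$ with Euclidean cubes is a $\CAT(0)$ cube complex. Hence an edge cycle of length $k$ bounds a van Kampen diagram with at most $k^2$ squares. Indeed, a diagram of minimal area has $k/2$ dual curves, none of which crosses itself and any two of which cross at most once; see~\cite{Sa}.

If the cycle is embedded, then the diagram is homeomorphic to a disc. So any two of its squares are joined by a chain of at most $k^2$ squares in which consecutive ones share an edge. The vertex links of $X$ are locally finite, which means that each edge of $X$ lies in finitely many squares. Therefore all embedded cycles of length $k$ through a given edge lie in one finite subcomplex. This proves Claim 2, and with it the proposition.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{general}]
By Lemma~\ref{l:YL}, the number $s=2^{|V|}$ can be made arbitrarily large. By Lemma~\ref{l:N}(i) and Proposition~\ref{p:hyperbolic}, $N$ is aspherical with word hyperbolic fundamental group, and $\chi(N)>s$.

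An aspherical manifold of dimension at least two with word hyperbolic fundamental group has positive simplicial volume~\cite{Gr2,Mi}. So no self-map of $N$ has degree of absolute value greater than one. With Lemma~\ref{l:N}(ii), we obtain
\begin{equation}\label{eq.self}
D(N,N)=\{-1,0,1\}.
\end{equation}

Take copies $N_1,\dots,N_d$ of $N$, with indices read modulo $d$. For each $i$, match the $s/2$ positive plugs of $N_i$ with the $s/2$ negative plugs of $N_{i+1}$. This gives $ds/2$ disjoint pairs. Since $d-1\leq e\leq ds/2$, we can select $e$ of them so that, for each $1\leq i\leq d-1$, some selected pair joins $N_i$ to $N_{i+1}$. Gluing along the selected pairs then gives a connected manifold, and we let $M_{d,e}$ be this $Y$-sum.

By Propositions~\ref{p:aspherical} and~\ref{p:hyperbolic}, $M_{d,e}$ is aspherical with word hyperbolic fundamental group. Lemma~\ref{l:chi} gives
\[
\chi(M_{d,e})=d\chi(N)-2e.
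\]
By Lemma~\ref{l:N}(i) and (iii), the equality case of Proposition~\ref{p:additive} applies with $T=N$. Together with \eqref{eq.self}, it gives
\[
D(M_{d,e},N)=\underbrace{\{-1,0,1\}+\dots+\{-1,0,1\}}_{d}=\{-d,\dots,d\}.
\]
Finally, we equip the PL $4$-manifolds $N$ and $M_{d,e}$ with smooth structures.
\end{proof}

\begin{rem}
For $d=1$, select the pairs one at a time. Then $M_{1,e+1}$ is a $Y$-sum of the single manifold $M_{1,e}$, with one neck. By Proposition~\ref{p:additive}, there are degree one maps
\[
M_{1,s/2}\longrightarrow\cdots\longrightarrow M_{1,1}\longrightarrow M_{1,0}=N.
\]
So there are arbitrarily long chains of degree one maps between aspherical $4$-manifolds along which the Euler characteristic increases at every step.
\end{rem}

\section{Non-monotonicity in higher dimensions}\label{s:higher}

When all plugs are used, Theorem~\ref{general} violates \eqref{eq.kneser} by a factor that does not depend on the degree. This factor is multiplicative under products.

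\begin{proof}[Proof of Theorem~\ref{main3}]
Fix $s$ and $N$ as in Theorem~\ref{general}, and put
\[
\lambda=1-\frac{s}{\chi(N)}\in(0,1).
\]
For $a\geq1$, let $M_a=M_{a,as/2}$. Then
\[
\chi(M_a)=\lambda a\chi(N)\quad\text{and}\quad\pm a\in D(M_a,N).
\]
Let $k=\lfloor n/4\rfloor\geq1$. Let $S$ be a point if $n=4k$, and a surface of genus two if $n=4k+2$. Consider the smooth aspherical $n$-manifolds
\[
M'=M_{|d|}\times(M_1)^{k-1}\times S\quad\text{and}\quad N'=N^k\times S.
\]
Take the product of a map $M_{|d|}\to N$ of degree $d$, of $k-1$ maps $M_1\to N$ of degree one, and of the identity of $S$. This is a map $M'\to N'$ of degree $d$, and
\[
|\chi(M')|=\lambda^k\,|d|\,\chi(N)^k\,|\chi(S)|=\lambda^k\,|d|\,|\chi(N')|>0.\qedhere
\]
\end{proof}

In odd dimensions, the natural replacement for the Euler characteristic is the $L^2$-torsion $\rho^{(2)}$ of the universal cover. We recall two facts from~\cite[Chapter 3]{Lu}. A hyperbolic $3$-manifold $H$ is det-$L^2$-acyclic, and $\rho^{(2)}(H)$ is a non-zero multiple of its volume. For any finite connected complex $Z$, the product $Z\times H$ is then det-$L^2$-acyclic as well, and
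\begin{equation}\label{eq.torsion}
\rho^{(2)}(Z\times H)=\chi(Z)\cdot\rho^{(2)}(H).
\end{equation}
The first fact implies that $|\rho^{(2)}|$ satisfies the analogue of \eqref{eq.kneser} on hyperbolic $3$-manifolds. The second shows that this does not extend to aspherical manifolds in general.

\begin{cor}\label{torsion}
For every odd $n\geq7$, there is a degree one map $M\to N$ between smooth aspherical det-$L^2$-acyclic $n$-manifolds such that
\[
0<|\rho^{(2)}(M)|<|\rho^{(2)}(N)|.
\]
\end{cor}

\begin{proof}
Take the degree one map given by Theorem~\ref{main3} in dimension $n-3$, multiply it by the identity of a hyperbolic $3$-manifold, and apply \eqref{eq.torsion}.
\end{proof}

\end{document}
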